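\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{ad-hoc}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kr}{\mathrm{Kr}}

\title[Multiplicative functions and $t$-Boolean cumulants]{A short proof
of the normalizer theorem for multiplicative functions on non-crossing
partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Celestino, Ebrahimi-Fard, Nica, Perales and Witzman proved that the
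functions $u_q$ which encode transitions between $t$-Boolean cumulants
normalize the group of multiplicative functions on non-crossing
partitions. We give a short proof. The action of $u_q$ and the operation
of boxed convolution are each described by a pair of equations in
non-commutative power series. The two descriptions are then matched by
multiplying one equation, $v=1+qvPQ$, by $Q$ on the left and by $P$ on the
right. We also obtain the formula for $t$-Boolean cumulants of products of
free random variables, with arbitrary tuples in both factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The group \boldmath{$\cG$} and the functions \boldmath{$u_q$}.}

$\ $

\noindent
Let $NC(n)$ be the lattice of non-crossing partitions of $\{1,\ldots,n\}$,
ordered by reverse refinement, with least element $0_n$ and greatest
element $1_n$. Complex functions of pairs $\pi\leq\sigma$ in these lattices
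are convolved by the rule
\[
(h*k)(\pi,\sigma)=\sum_{\pi\leq\rho\leq\sigma}h(\pi,\rho)\,k(\rho,\sigma).
\]
This is multiplication of triangular matrices, so a function equal to $1$
on all pairs $(\pi,\pi)$ is invertible. Following \cite{CENPW}, we call
such a function {\em semi-multiplicative} if
\begin{equation}\label{eqn:semi}
h(\pi,\sigma)=\prod_{W\in\sigma}h(\pi_W,1_{|W|}),
\end{equation}
where $\pi_W\in NC(|W|)$ is the restriction of $\pi$ to $W$, relabeled
increasingly. One defines a semi-multiplicative function by prescribing the
values $h(\pi,1_n)$, subject only to $h(1_n,1_n)=1$.

Two examples concern us. A sequence $(\lambda_n)_{n\geq1}$ in $\bC$ with
$\lambda_1=1$ gives the {\em multiplicative} function $f$ with
\[
f(\pi,1_n)=\prod_{W\in\Kr(\pi)}\lambda_{|W|},
\]
where $\Kr$ is Kreweras complementation; thus $\lambda_n=f(0_n,1_n)$. These
functions, studied by Speicher \cite{Sp1994}, form the group $\cG$. A number
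$q$ gives the function $u_q$ with
\[
u_q(\pi,1_n)=\begin{cases}
q^{|\pi|-1}, & \text{if $1$ and $n$ are in the same block of $\pi$,}\\
0, & \text{otherwise.}
\end{cases}
\]
Here $|\pi|$ is the number of blocks of $\pi$, and $0^0=1$.

Our subject is the central result of \cite{CENPW}, Theorem 10.1 of that
paper (stated there for real $q$).

\begin{theorem}\label{thm:main}
For every $q\in\bC$ and $f\in\cG$ one has $u_q^{-1}*f*u_q\in\cG$. If $f$ is
given by the sequence $(\lambda_n)$, then $u_q^{-1}*f*u_q$ is given by the
sequence
\begin{equation}\label{eqn:theta}
\theta_n=\sum_{\pi\in NC(n)}u_q(\pi,1_n)\prod_{V\in\pi}\lambda_{|V|}.
\end{equation}
\end{theorem}

\subsection{Products of free variables, and \boldmath{$t$}-Boolean cumulants.}

$\ $

\noindent
Let $(\cA,\varphi)$ be a non-commutative probability space and let
$t\in\bR$. The {\em $t$-Boolean cumulants} $\beta^{(t)}_n:\cA^n\to\bC$,
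which originate in \cite{BoWy2001}, are defined recursively by
\begin{equation}\label{eqn:tboolean}
\varphi(z_1\cdots z_n)=\sum_{\pi\in NC(n)}t^{\mathrm{inner}(\pi)}\,
\beta^{(t)}_\pi(z_1,\ldots,z_n).
\end{equation}
Here $\mathrm{inner}(\pi)$ counts the blocks nested inside another block,
and the subscript $\pi$ denotes a product over blocks, as in Notation
\ref{def:families}. One gets Boolean cumulants at $t=0$ and free cumulants
at $t=1$. The purpose of Theorem \ref{thm:main} in \cite{CENPW} is to
explain why the following formula has the same form for every $t$.

\begin{theorem}\label{thm:product}
Let $\cM,\cN\subseteq\cA$ be freely independent unital subalgebras. For
$t\in\bR$, $x_1,\ldots,x_n\in\cM$ and $y_1,\ldots,y_n\in\cN$ one has
\[
\beta^{(t)}_n(x_1y_1,\ldots,x_ny_n)=\sum_{\pi\in NC(n)}
\beta^{(t)}_\pi(x_1,\ldots,x_n)\,\beta^{(t)}_{\Kr(\pi)}(y_1,\ldots,y_n).
\]
\end{theorem}

Section 11 of \cite{CENPW} proves this when $y_1=\cdots=y_n$, and outlines
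a separate argument for the general case. Our proof covers the general case
directly.

\subsection{Earlier proofs, and the approach taken here.}

$\ $

\noindent
The proof of Theorem \ref{thm:main} in \cite{CENPW} evaluates the triple
convolution as a signed double sum. It uses the relation $u_q^{-1}=u_{-q}$,
relative Kreweras complements, irreducible covers, a duality between two
auxiliary partial orders $\ll$ and $\sqsubseteq$, and three factorization
lemmas.

We deduce both theorems from one identity, Theorem \ref{thm:hom}, which says
that the action of $u_q$ respects boxed convolution. The identity itself is
not new. For $q=1$ it is a form of a theorem of Belinschi and Nica
\cite[Theorem 2$'$]{BeNi2008}, and other values of $q$ can be reached by
rescaling, as in \cite[Section 4]{BeNi2009}. Their proof shows that every
parity-preserving non-crossing partition with two outer blocks lies
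$\ll$-below a unique partition $\pi\sqcup\Kr(\pi)$. This existence and
uniqueness statement was extended to general colourings in \cite{FMNS}.

Our contribution is a proof of the identity which needs none of these
results. It uses no auxiliary order, no merging of blocks and no
cancellation of signs. We write a recursion for each of the two operations
separately, by removing an outer block, and their compatibility then follows
from associativity of multiplication. For Theorem \ref{thm:main}, the only
fact quoted beyond the definitions is the block count (\ref{eqn:count}).
The two recursions are of familiar kinds; their antecedents are listed in
Remark \ref{rem:credit}.

\subsection{Organization of the paper.}

$\ $

\noindent
Section 2 sets the notation and Section 3 proves the identity. Theorems
\ref{thm:main} and \ref{thm:product} are deduced in Sections 4 and 5. The
Hopf algebra constructions of \cite{CENPW} are independent of these theorems
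and are not discussed.

\section{Background and notation}

\subsection{Components, gaps and Kreweras complements.}

\begin{notation-and-remark}\label{def:gaps}
$1^o$ A non-crossing partition is {\em irreducible} if its first and last
points are in the same block, which is then called its {\em outer block}.
Every non-crossing partition is uniquely a concatenation of irreducible
ones, called its {\em components}.

\vspace{6pt}

$2^o$ A {\em gap} is the set, possibly empty, of points lying strictly
between two consecutive elements of a block. A gap is a union of blocks, so
we may speak of its components. An irreducible partition is built, in
exactly one way, by taking an outer block and filling each of its gaps with
a (possibly empty) sequence of irreducible partitions.

\vspace{6pt}

$3^o$ A partition is {\em parity-preserving} if no block contains both an
odd and an even point. For $\pi,\rho\in NC(n)$, let $\pi\sqcup\rho$ be the
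partition of $\{1,\ldots,2n\}$ which has $\pi$ on the odd points and $\rho$
on the even points. The {\em Kreweras complement} $\Kr(\pi)$ is the largest
$\rho$ for which $\pi\sqcup\rho$ is non-crossing. It satisfies
(see \cite{Kr1972} or \cite[Lecture 9]{NiSp2006})
\begin{equation}\label{eqn:count}
|\pi|+|\Kr(\pi)|=n+1.
\end{equation}

$4^o$ We call a non-crossing partition {\em tight} if it is
parity-preserving and each gap of each block has exactly one component.
\end{notation-and-remark}

\begin{lemma}\label{lemma:tight}
The partitions $\pi\sqcup\Kr(\pi)$ with $\pi\in NC(n)$ are exactly the tight
partitions in $NC(2n)$ which have two components.
\end{lemma}

\begin{proof}
Let $\tau=\pi\sqcup\rho$ be any parity-preserving partition in $NC(2n)$. It
has $2n-|\tau|$ gaps. By parity, no gap is empty and $\tau$ has at least two
components. Taking outer blocks is a bijection from the components of $\tau$
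and of all its gaps onto the blocks of $\tau$ (a nested block comes from the
smallest gap containing it). Hence
\[
|\tau|\geq 2+(2n-|\tau|),
\]
with equality exactly when $\tau$ is tight and has two components. Equality
also reads $|\pi|+|\rho|=n+1$. Since $\rho\leq\Kr(\pi)$, by
(\ref{eqn:count}) this holds exactly when $\rho=\Kr(\pi)$.
\end{proof}

\subsection{Two operations on families of numbers.}

\begin{notation}\label{def:families}
$1^o$ A {\em family} on a set $Z$ is a function
$a:\bigsqcup_{n\geq1}Z^n\to\bC$. For $\pi\in NC(n)$ and $\mathbf z\in Z^n$
put $a_\pi(\mathbf z)=\prod_{V\in\pi}a(\mathbf z|V)$, where $\mathbf z|V$ is
the subtuple indexed by $V$.

\vspace{6pt}

$2^o$ For a semi-multiplicative function $h$, the family $a\cdot h$ on $Z$
is defined by
\[
(a\cdot h)(\mathbf z)=\sum_{\pi\in NC(n)}h(\pi,1_n)\,a_\pi(\mathbf z).
\]

$3^o$ For families $a$ on $X$ and $b$ on $Y$, the {\em boxed convolution}
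(cf.~\cite[Lecture 17]{NiSp2006}) is the family on $X\times Y$ defined by
\[
(a\boxast b)\bigl((x_1,y_1),\ldots,(x_n,y_n)\bigr)
=\sum_{\pi\in NC(n)}a_\pi(x_1,\ldots,x_n)\,b_{\Kr(\pi)}(y_1,\ldots,y_n).
\]
\end{notation}

\section{The action of $u_q$ respects boxed convolution}

\noindent
In this section and the next we fix $q\in\bC$ and write
$\widehat a:=a\cdot u_q$.

\begin{theorem}\label{thm:hom}
Let $a$ and $b$ be families on finite sets $X$ and $Y$, and let
$c=a\boxast b$. Then $\widehat c=\widehat a\boxast\widehat b$.
\end{theorem}

\begin{notation-and-remark}\label{def:series}
View $X$ and $Y$ as disjoint sets of non-commuting indeterminates, and let
$\cR$ be the algebra of complex formal power series in them. Identify
$(x,y)\in X\times Y$ with the monomial $xy$. If $Z$ is one of $X$, $Y$,
$X\times Y$, then for a family $a$ on $Z$ and $w\in\cR$ we put
\[
a[w]:=\sum_{n\geq1}\ \sum_{z_1,\ldots,z_n\in Z}
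a(z_1,\ldots,z_n)\ z_1wz_2w\cdots wz_n\ \in\cR .
\]
The series $a[1]$ determines $a$. The series $a[w]$ has no constant term,
and its part of degree $d$ depends only on the parts of $w$ of degree less
than $d$. By induction on the degree, it follows that each of the systems
(\ref{eqn:system1}) and (\ref{eqn:system2}) below has at most one solution.
So in both lemmas it suffices to exhibit a solution with the stated
property.
\end{notation-and-remark}

\begin{lemma}\label{lemma:one}
Let $a$ be a family on $Z$ and let $w\in\cR$. The system
\begin{equation}\label{eqn:system1}
S=a[v],\qquad v=w+q\,vSw
\end{equation}
has a unique solution $(S,v)\in\cR^2$, and this solution has
$S=\widehat a[w]$.
\end{lemma}

\begin{proof}
Put $S=\widehat a[w]$ and $v=\sum_{k\geq0}w(qSw)^k$. The second equation is
then clear. By definition, $S$ is the sum of the terms
\[
q^{|\pi|-1}\,a_\pi(z_1,\ldots,z_n)\ z_1wz_2w\cdots wz_n
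\]
over all irreducible partitions $\pi$ with points labeled by elements
$z_1,\ldots,z_n$ of $Z$. Each block other than the outer one carries a
factor $q$. Fix the labels $z'_1,\ldots,z'_m$ of the outer block, and sum
over the fillings of its gaps. A gap with $k$ components contributes
$w(qS)w\cdots(qS)w=w(qSw)^k$, so altogether each gap contributes $v$. The
result is $a(z'_1,\ldots,z'_m)\,z'_1vz'_2v\cdots vz'_m$. Summing over the
outer block gives $S=a[v]$.
\end{proof}

\begin{lemma}\label{lemma:two}
Let $a$ and $b$ be families on $X$ and $Y$, and let $w\in\cR$. The system
\begin{equation}\label{eqn:system2}
P=a[Qw],\qquad Q=b[wP]
\end{equation}
has a unique solution $(P,Q)\in\cR^2$, and this solution has
$PQ=(a\boxast b)[w]$.
\end{lemma}

\begin{proof}
Consider a parity-preserving non-crossing partition whose points are labeled
alternately from $X$ and $Y$. Define its {\em term} as follows. Write the
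labels in order, and insert $w$ wherever a label from $Y$ is directly
followed by one from $X$. Then multiply by the values of $a$ on the blocks
labeled from $X$ and of $b$ on the blocks labeled from $Y$.

Let $P$ be the sum of the terms of all labeled irreducible tight partitions
which begin, and hence end, in $X$. Define $Q$ in the same way with $Y$ in
place of $X$. In a partition counted by $P$, each gap of the outer block
holds an arbitrary partition counted by $Q$, and a $w$ is inserted after it.
Thus $P=a[Qw]$. In a partition counted by $Q$, each such gap holds an
arbitrary partition counted by $P$, and a $w$ is inserted before it. Thus
$Q=b[wP]$.

Finally, $(a\boxast b)[w]$ is the sum of the terms of all partitions
$\pi\sqcup\Kr(\pi)$ with labels $x_1,y_1,\ldots,x_n,y_n$. By Lemma
\ref{lemma:tight}, these are the concatenations of a partition counted by
$P$ with one counted by $Q$. No $w$ is inserted at the junction, so the sum
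is $PQ$.
\end{proof}

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:hom}.}
Let $(S,v)$ solve (\ref{eqn:system1}) for the family $c$ and $w=1$. Let
$(P,Q)$ solve (\ref{eqn:system2}) for $a$, $b$ and $w=v$. The two lemmas
give $\widehat c[1]=S=c[v]=PQ$, and
\[
P=a[Qv],\qquad Q=b[vP],\qquad v=1+q\,vPQ .
\]
Multiply the last equation by $Q$ on the left and, separately, by $P$ on the
right:
\[
Qv=Q+q\,(Qv)\,P\,Q,\qquad vP=P+q\,(vP)\,Q\,P .
\]
Thus $(P,Qv)$ solves (\ref{eqn:system1}) for the family $a$ and $w=Q$, while
$(Q,vP)$ solves it for the family $b$ and $w=P$. By Lemma \ref{lemma:one},
\[
P=\widehat a[Q],\qquad Q=\widehat b[P].
\]
This is the system (\ref{eqn:system2}) for $\widehat a$, $\widehat b$ and
$w=1$. Lemma \ref{lemma:two} now gives
$(\widehat a\boxast\widehat b)[1]=PQ=\widehat c[1]$, which proves the
theorem. \hfill$\square$
\end{ad-hoc}

\begin{remark}\label{rem:credit}
Lemma \ref{lemma:tight} is a variant of the descriptions of
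$\pi\sqcup\Kr(\pi)$ in \cite[Section 6]{BeNi2008} and \cite{FMNS}. Lemma
\ref{lemma:one} uses the decomposition behind the functional equation of the
$R$-transform \cite[Lecture 16]{NiSp2006}. It is a formal, integrated
counterpart of the Burgers equation in \cite{BeNi2008b, ABFN}. Lemma
\ref{lemma:two} is the usual recursion for two-coloured plane trees. The
factors $P$ and $Q$ are versions of the reduced boxed convolutions used to
study the $S$-transform \cite{NiSp1997, EFGi, EFRi}. When $a$ and $b$ are
Boolean cumulants, they correspond to the subordination series of
\cite{LeSz}.
\end{remark}

\section{Conjugation by $u_q$ preserves $\cG$}

\noindent
It remains to read off values of convolutions from their action on families.
A partition $\rho\leq\sigma$ in $NC(n)$ amounts to a choice of a non-crossing
partition of each block of $\sigma$. So if $h$ is semi-multiplicative, then
expanding the product over these blocks and using (\ref{eqn:semi}) gives
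$(a\cdot h)_\sigma=\sum_{\rho\leq\sigma}h(\rho,\sigma)\,a_\rho$. Applying
this twice, as in \cite[Section 6]{CENPW}, we get for semi-multiplicative
$h$ and $k$ that
\begin{equation}\label{eqn:action}
\bigl((a\cdot h)\cdot k\bigr)_\sigma
=\sum_{\rho\leq\sigma}(h*k)(\rho,\sigma)\,a_\rho .
\end{equation}

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:main}.}
The sequence (\ref{eqn:theta}) has $\theta_1=1$, so it gives a function
$g\in\cG$. Take $Y=\{y\}$, and let $b$ have the value $\lambda_m$ on the
tuple of length $m$. Then $\widehat b$ has the value $\theta_m$ on that
tuple. Identifying $X\times Y$ with $X$, we have $a\boxast b=a\cdot f$ and
$\widehat a\boxast\widehat b=\widehat a\cdot g$ for every family $a$ on a
finite set $X$. Theorem \ref{thm:hom} therefore says that
\begin{equation}\label{eqn:intertwine}
(a\cdot f)\cdot u_q=(a\cdot u_q)\cdot g .
\end{equation}

Fix $\pi\leq\sigma$ in $NC(n)$ and take $X=\{1,\ldots,n\}$. Let $a$ be $1$
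on the blocks of $\pi$, written as increasing tuples, and $0$ on all other
tuples. Then $a_\rho(1,\ldots,n)$ is $1$ for $\rho=\pi$ and $0$ otherwise.
So (\ref{eqn:intertwine}), together with (\ref{eqn:action}) evaluated at
$(1,\ldots,n)$, gives $(f*u_q)(\pi,\sigma)=(u_q*g)(\pi,\sigma)$. Hence
$u_q^{-1}*f*u_q=g\in\cG$. \hfill$\square$
\end{ad-hoc}

\section{An application: $t$-Boolean cumulants of products}

\noindent
Regard $\beta^{(t)}$ as a family on $\cA$. If $\pi$ has components
$\pi_1,\ldots,\pi_k$, then $\mathrm{inner}(\pi)=\sum_j(|\pi_j|-1)$. Grouping
the terms of (\ref{eqn:tboolean}) by the intervals which carry the
components, we find that $\varphi(z_1\cdots z_n)$ is the sum of
$(\beta^{(t)}\cdot u_t)_\rho(z_1,\ldots,z_n)$ over all partitions $\rho$ of
$\{1,\ldots,n\}$ into intervals. This is the relation which defines
$\beta^{(0)}$, so
\begin{equation}\label{eqn:toboolean}
\beta^{(t)}\cdot u_t=\beta^{(0)},\qquad t\in\bR .
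\end{equation}

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:product}.}
Let $X$ and $Y$ be two copies of $\{1,\ldots,n\}$. Let $a^{(t)}$, $b^{(t)}$
and $c^{(t)}$ be the families on $X$, $Y$ and $X\times Y$ formed by the joint
$t$-Boolean cumulants of the elements $x_i$, $y_j$ and $x_iy_j$,
respectively. It suffices to prove that
\begin{equation}\label{eqn:goal}
c^{(t)}=a^{(t)}\boxast b^{(t)} .
\end{equation}
By (\ref{eqn:toboolean}) and Theorem \ref{thm:hom},
\[
c^{(t)}\cdot u_t=c^{(0)},\qquad
(a^{(t)}\boxast b^{(t)})\cdot u_t=a^{(0)}\boxast b^{(0)} .
\]
The map $c\mapsto c\cdot u_t$ is injective, because
$(c\cdot u_t)(\mathbf z)-c(\mathbf z)$ involves only values of $c$ on tuples
shorter than $\mathbf z$. So, for every $t$, Equation (\ref{eqn:goal}) is
equivalent to its instance at $t=0$. Its instance at $t=1$ is the classical
formula of Nica and Speicher for free cumulants of products
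\cite[Theorem 14.4]{NiSp2006}, which is also the starting point in
\cite{CENPW}. Hence (\ref{eqn:goal}) holds for all $t$. \hfill$\square$
\end{ad-hoc}

\begin{remark}
The appeal to the case $t=1$ can be avoided. We check (\ref{eqn:goal}) at
$t=0$ using only the fact that a free cumulant with entries in $\cM\cup\cN$
vanishes when entries are taken from both algebras
\cite[Theorem 11.16]{NiSp2006}.

Define $P$ and $Q$ as in the proof of Lemma \ref{lemma:two}, for $a^{(1)}$,
$b^{(1)}$ and $w=1$, but summing over all irreducible parity-preserving
partitions, tight or not. The components of a gap now alternate between the
two kinds, so
\[
P=a^{(1)}[\,Q+QPQ+QPQPQ+\cdots\,].
\]
Lemma \ref{lemma:one} with $q=1$, together with (\ref{eqn:toboolean}), gives
$P=a^{(0)}[Q]$. Likewise $Q=b^{(0)}[P]$, so
$PQ=(a^{(0)}\boxast b^{(0)})[1]$ by Lemma \ref{lemma:two}. By the vanishing
of mixed free cumulants, the moment series of the products $x_iy_j$ is
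$\sum_{k\geq1}(PQ)^k$. By (\ref{eqn:tboolean}) at $t=0$, it is also
$\sum_{k\geq1}(c^{(0)}[1])^k$. Therefore $c^{(0)}[1]=PQ$, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFN}
M. Anshelevich, S.T. Belinschi, M. F\'evrier, A. Nica.
Convolution powers in the operator-valued framework, arXiv:1107.2894.

\bibitem{BeNi2008}
S.T. Belinschi, A. Nica.
$\eta$-series and a Boolean Bercovici--Pata bijection for bounded
$k$-tuples, {\em Advances in Mathematics} 217 (2008), 1--41.

\bibitem{BeNi2008b}
S.T. Belinschi, A. Nica.
On a remarkable semigroup of homomorphisms with respect to free
multiplicative convolution, {\em Indiana University Mathematics Journal}
57 (2008), 1679--1713.

\bibitem{BeNi2009}
S.T. Belinschi, A. Nica.
Free Brownian motion and evolution towards $\boxplus$-infinite divisibility
for $k$-tuples, arXiv:0711.3787.

\bibitem{BoWy2001}
M. Bo\.zejko, J. Wysocza\'nski.
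Remarks on $t$-transformations of measures and convolutions,
{\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}
37 (2001), 737--761.

\bibitem{CENPW}
A. Celestino, K. Ebrahimi-Fard, A. Nica, D. Perales, L. Witzman.
Multiplicative and semi-multiplicative functions on non-crossing partitions,
and relations to cumulants, arXiv:2106.16072.

\bibitem{EFGi}
K. Ebrahimi-Fard, N. Gilliers.
On the twisted factorization of the $T$-transform, arXiv:2105.09639.

\bibitem{EFRi}
K. Ebrahimi-Fard, T. Ringeard.
Planar binary trees, noncrossing partitions and the operator-valued
$S$-transform, arXiv:2401.14318.

\bibitem{FMNS}
M. F\'evrier, M. Mastnak, A. Nica, K. Szpojankowski.
Using Boolean cumulants to study multiplication and anticommutators of free
random variables, arXiv:1907.10842.

\bibitem{Kr1972}
G. Kreweras.
Sur les partitions non crois\'ees d'un cycle,
{\em Discrete Mathematics} 1 (1972), 333--350.

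\bibitem{LeSz}
F. Lehner, K. Szpojankowski.
Boolean cumulants and subordination in free probability, arXiv:1907.11442.

\bibitem{NiSp1997}
A. Nica, R. Speicher.
A ``Fourier transform'' for multiplicative functions on non-crossing
partitions, {\em Journal of Algebraic Combinatorics} 6 (1997), 141--160.

\bibitem{NiSp2006}
A. Nica, R. Speicher.
{\em Lectures on the combinatorics of free probability},
Cambridge University Press, 2006.

\bibitem{Sp1994}
R. Speicher.
Multiplicative functions on the lattice of non-crossing partitions and free
convolution, {\em Mathematische Annalen} 298 (1994), 611--628.

\end{thebibliography}

\end{document}
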